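# Bootstrapping an empirical rank among exponentially many dependent populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Miller described the distribution of an empirical rank, and of its bootstrap estimators, for a fixed number $p$ of independent populations. We extend their description to dependent populations whose number grows exponentially, uniformly over all ranks and all configurations of ties and near ties. For means of bounded data the exact range is $\log p=o(n^{1/2})$, with the resample size $m$ in place of $n$ for the bootstrap. We also give necessary and sufficient conditions for consistency. In particular, the standard bootstrap is consistent exactly when, in the Gaussian model, half the data would suffice to compare the population correctly with every competitor. A simple prediction interval remains valid even when the bootstrap fails, and needs no correction for multiplicity.

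## 1. Introduction

The uncertainty in a league table is often assessed by resampling the data and ranking again. The basic theory for this procedure is Theorem 3.1 of Hall and Miller (2009). For a fixed number of independent populations, it approximates the distribution of an empirical rank by that of a Gaussian rank. It also shows that the standard bootstrap estimates a randomly shifted version of this distribution, and that the $m$-out-of-$n$ bootstrap estimates a version with shrunken parameter gaps.

Hall and Miller's distributional results for growing $p$ require the limiting rank to have bounded support. Their Theorem 4.1, for example, treats a fixed number of tied leaders, well separated from polynomially many other populations. In a large table, however, a population may have many close competitors, all measured on the same subjects.

We show that the approximations hold in that setting too. No condition is placed on the parameter gaps, and the covariance matrix may be singular. The only restriction on dependence is that the error for the population of interest is not nearly a weighted average of its competitors' errors. This restriction cannot be dropped, and the growth condition on $p$ cannot be weakened. We then determine when the bootstrap is consistent.

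The main difficulty is that the event "rank at most $r$" is not convex, and can be a union of exponentially many orthants in $p$. We use Gaussian isoperimetry to show that every order statistic can be approximated by a function of a bounded number of maxima, each over polynomially many affine forms. The bound depends on neither $p$ nor $r$.

Related work on ranks includes Goldstein and Spiegelhalter (1996), on league tables; Xie, Singh and Zhang (2009), on ties and near ties; Hall and Miller (2010), on the variability of long rankings; and Mogstad, Romano, Shaikh and Wilhelm (2024), on confidence sets for true ranks. Gaussian approximation of maxima, which corresponds to $r=1$, was developed by Chernozhukov, Chetverikov and Kato (2013). Nearly optimal rates for arbitrary covariance are due to Lopes and Masini (2026) and Chernozhukov et al. (2026), and the optimal rate to He and Cheng (2026). For the $r$th largest coordinate, Kozbur (2021) proved an anticoncentration bound linear in $r$, and Ding et al. (2025) obtained an approximation error of order $r^2\{\log^5(pn)/n\}^{1/4}$; see also Song and Feng (2026).

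## 2. Model and methodology

### 2.1. Model

Parameters $\theta_1,\dots,\theta_p$ are estimated by $\hat\theta_k$ from data $\mathcal X$, and by $\hat\theta_k^*$ from a resample. The sample size is $n$ and the resample size is $m\le n$, with $m\to\infty$. If sizes differ between populations, $n$ and $m$ denote averages. The distributions, the number $p\ge2$ and the index $j$ of interest may all depend on $n$.

Define vectors indexed by $k\ne j$ through
$$\omega_k=n^{1/2}(\theta_k-\theta_j),\qquad \hat\omega_k=n^{1/2}(\hat\theta_k-\hat\theta_j),\qquad \hat\omega_k^*=n^{1/2}(\hat\theta_k^*-\hat\theta_j^*).$$
With $R(x)=1+\#\{k:x_k\ge0\}$, the true, empirical and bootstrap ranks are $r_j=R(\omega)$, $\hat r_j=R(\hat\omega)$ and $\hat r_j^*=R(\hat\omega^*)$. Put
$$\hat F(r)=P(\hat r_j^*\le r\mid\mathcal X),\qquad \rho=(m/n)^{1/2},\qquad \lambda=\{m/(m+n)\}^{1/2}.$$
We write $\|\cdot\|$ for the maximum norm and $\Phi$ for the standard normal distribution function.

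Let $W=(W_k)_{k\ne j}$ be a centred normal vector, which models $\hat\omega-\omega$, and define
$$F(r\mid c)=P\{R(W+c)\le r\}.$$
We assume throughout that, for constants $0<c_1\le c_2<\infty$,
$$c_1^2\le\operatorname{var}\Big(\sum_k w_kW_k\Big)\le c_2^2\quad\text{for every probability vector }w.\tag{2.1}$$
This holds in particular in the *independent case*, where $W_k=\sigma_kN_k-\sigma_jN_j$, the $N_k$ are independent standard normal variables, and the $\sigma_k$ are bounded away from zero and infinity.

### 2.2. Conditions on the estimators

We require one of two conditions. The first applies to general estimators.

**(A)** On an enlarged probability space there are two copies $Z,W^*$ of $W$, with $Z$ independent of the resample given $\mathcal X$ and $W^*$ independent of $(\mathcal X,Z)$, such that
$$\|\hat\omega-\omega-Z\|\to0,\qquad \|\rho(\hat\omega^*-\hat\omega)-W^*\|\to0\quad\text{in probability}.$$

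The hypotheses of Hall and Miller's Theorem 3.1 imply (A). To see this, apply the randomized quantile transform to each $\hat\theta_k$, and conditionally on $\mathcal X$ to each $\hat\theta_k^*$.

Condition (A) also holds in the independent case for means of uniformly bounded independent samples, resampled separately, if $\log p=o(m^{1/2})$. Here the sample sizes are $n_k\asymp n$ and the resample sizes are $\lceil mn_k/n\rceil$. Indeed, by Sakhanenko (1984), a sum of $N$ independent centred variables bounded by one can be coupled to a normal variable of equal variance so that their difference $\Delta$ satisfies $Ee^{c|\Delta|}\le1+N^{1/2}$, with $c>0$ absolute. Apply this to each sample, and conditionally to each resample, and use a union bound. Replacing sample variances by population variances costs a further $O_p(n^{-1/2}\log p)$.

Our main interest is in the second condition, which involves neither independent populations nor a coupling.

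**(B)** The data are independent, identically distributed $p$-vectors $X_1,\dots,X_n$ with mean $\theta$. The $\hat\theta_k$ are sample means, and the resample consists of $m$ whole vectors drawn with replacement. The vectors $Y_i$ with components $Y_{ik}=X_{ik}-X_{ij}-(\theta_k-\theta_j)$ have the same covariance as $W$, and satisfy $\|Y_i\|\le B$, where $B=B_n\ge1$ and
$$B\log p=o(m^{1/2}).\tag{2.2}$$

## 3. The distribution of the rank and its bootstrap estimator

### 3.1. Theoretical properties

**Theorem 3.1.** *Assume (2.1), and either (A) or (B).*

(i) *We have $\sup_r|P(\hat r_j\le r)-F(r\mid\omega)|\to0$. For this part, $m$ may be replaced by $n$ in (2.2).*

(ii) *On an enlarged probability space there is a copy $Z$ of $W$ such that*
$$\sup_r\big|\hat F(r)-F\{r\mid\rho(\omega+Z)\}\big|\to0\quad\text{in probability}.$$

(iii) *If $m/n\to0$, then $\sup_r|\hat F(r)-F(r\mid\lambda\omega)|\to0$ in probability.*

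**Theorem 3.2.** *Let the sequences $p$ and $m$ be given. If $\log p\ne o(n^{1/2})$, then Theorem 3.1(i) fails for some sequence of models satisfying (2.1) and all of (B) except (2.2). If $\log p\ne o(m^{1/2})$, the same is true of part (ii), and of part (iii) when $m/n\to0$. The models can be taken to have $B=5/2$ and independent components of unit variance.*

### 3.2. Interpretation of Theorems 3.1 and 3.2

For fixed $p$ and $m/n\to0$, we have $\lambda/\rho\to1$, and so $F(r\mid\lambda\omega)-F(r\mid\rho\omega)\to0$. Theorem 3.1 therefore contains all three parts of Hall and Miller's theorem.

For growing $p$, their shrinkage factor $\rho$ must be replaced by $\lambda$. Take the independent case with $\sigma_k=1$ and $\rho\omega_k=-(2\log p)^{1/2}$. Then $F(1\mid\rho\omega)\to\frac12$, whereas $F(1\mid\lambda\omega)\to0$ if $(m/n)(\log p)^{1/2}\to\infty$.

The lower bound in (2.1) cannot be replaced by a lower bound on the individual variances. Let $S$ be $n^{-1/2}$ times a sum of $n$ independent signs. For each of its $n+1$ possible values $t$, introduce two competitors with $\hat\omega_k=\pm(S-t)+n^{-2}$. Then $p=2n+3$ and every $W_k$ has unit variance. However, $\hat r_j=n+3$ always, while $R(W+\omega)=n+2$ with probability tending to one.

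The factor $B$ in (2.2) is needed as well. Suppose $B=o(n^{1/2})$ and put $q=\lfloor n^{1/2}/B\rfloor$. Let $\xi_i\in\mathbb R^q$ equal $B$ times each signed coordinate vector with probability $1/(2n)$, and zero otherwise. Give $2^q$ competitors the errors $\langle v,\xi_i\rangle$, for $v\in\{-1,1\}^q$, and give population $j$ independent signs. The envelope is $B+1$.

The largest normalized error among the competitors is $n^{-1/2}\|\sum_i\xi_i\|_1$. Its variance is $O(B^2q/n)=o(1)$, by the Efron–Stein inequality. Its mean tends to $0.67\ldots$, the mean absolute difference of two independent Poisson$(\frac12)$ variables. The Gaussian counterpart tends to $(2/\pi)^{1/2}=0.79\ldots$. So part (i) fails at $r=1$ and $\omega=0$, with $B\log p\asymp n^{1/2}$. For related lower bounds for maxima, see Chernozhukov et al. (2026).

### 3.3. Conditions for consistency

Call the bootstrap *consistent* if $\sup_r|\hat F(r)-P(\hat r_j\le r)|\to0$ in probability.

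**Theorem 3.3.** *Assume the conditions of Theorem 3.1.*

(i) *If $\liminf m/n>0$, the bootstrap is consistent if and only if*
$$P(|W_k|<\lambda|\omega_k|\text{ for all }k\ne j)\to1.\tag{3.1}$$

(ii) *If $m/n\to0$, it is consistent if and only if*
$$\sup_r|F(r\mid\omega)-F(r\mid\lambda\omega)|\to0.\tag{3.2}$$
*In the independent case, (3.2) holds if and only if there is a sequence $\varepsilon_n\to0$ such that, with $K=\{k\ne j:|\omega_k|\le\varepsilon_n\}$,*
$$\sum_{k\notin K\cup\{j\}}\Phi(t-\lambda|\omega_k|/\sigma_k)=o(1+|K|)\quad\text{for every fixed }t.\tag{3.3}$$

### 3.4. Interpretation of Theorem 3.3

For the standard bootstrap, $\lambda=2^{-1/2}$. Thus (3.1) asks that every comparison with population $j$ be resolved correctly by the Gaussian model at sample size $n/2$.

For fixed $p$ this amounts to degeneracy of $\hat r_j$. For growing $p$ it is stronger. Take the independent case with $\sigma_k=1$ and $\omega_k=-a(2\log p)^{1/2}$, where $1<a<2^{1/2}$. Then $P(\hat r_j=1)\to1$ but $\hat F(1)\to0$ in probability. The bootstrap no longer recovers even the support of the limiting distribution.

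Condition (3.3) says that the $m$-out-of-$n$ bootstrap works only when virtually exact ties account for essentially all the variation in the rank. Any number of such ties is allowed. For example, consider all configurations in which each $\omega_k$ either vanishes or satisfies $|\omega_k|\ge g_n\sigma_k$. When $m/n\to0$, consistency holds for all of them if and only if
$$\lambda g_n-(2\log p)^{1/2}\to\infty.$$
In contrast, take the equally spaced model of Hall and Miller's Section 3.5, where $\theta_k=a-\varepsilon k$, $n^{1/2}\varepsilon\to0$ and $pn^{1/2}\varepsilon\to\infty$. Both (3.1) and (3.3) fail, so no choice of $m$ is consistent.

We obtain the explicit form (3.3) only in the independent case, and we do not address rates of convergence.

## 4. Prediction intervals

Let $\hat r_j'$ be the rank in an independent replication of the study. Put $s_k^2=\operatorname{var}W_k$, and suppose that $\|\hat s-s\|\to0$ in probability. Under (B), sample standard deviations have this property, by Bernstein's inequality. For fixed $z>0$, define
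$$\hat r_j^{\pm}=R(\hat\omega\pm2^{1/2}z\hat s).$$

**Theorem 4.1.** *Under the conditions of Theorem 3.1(i),*
$$\limsup P(\hat r_j'>\hat r_j^+)\le\Phi(-z),\qquad \limsup P(\hat r_j'<\hat r_j^-)\le\Phi(-z).$$
*Both bounds are attained in some models.*

Thus $z=1.96$ gives an asymptotically valid 95% prediction interval for every configuration of the parameters, with a multiplier that does not grow with $p$.

## 5. Technical arguments

### 5.1. Gaussian preliminaries

We use the Gaussian isoperimetric inequality (Sudakov and Tsirelson, 1974; Borell, 1975). It states that the Euclidean $t$-neighbourhood of a set of standard normal measure $u$ has measure at least $\Phi\{\Phi^{-1}(u)+t\}$.

Write $W_k=\langle\beta_k,g\rangle$ with $g$ standard normal. Let $e$ be the unit vector pointing to the point of least Euclidean norm in the convex hull of the $\beta_k$. By (2.1), $\langle\beta_k,e\rangle\ge c_1$ for every $k$. Put $\Psi(r\mid c)=\Phi^{-1}\{F(r\mid c)\}$.

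**Lemma 5.1.** *For $t\ge0$,*
$$\Psi(r\mid c-ts)\ge\Psi(r\mid c)+t,\qquad \Psi(r\mid c-t\mathbf 1)\le\Psi(r\mid c)+t/c_1.\tag{5.1}$$

*Proof.* Let $\mathcal E(c)=\{g:R(W+c)\le r\}$. The set $\mathcal E(c-ts)$ contains the $t$-neighbourhood of $\mathcal E(c)$, which gives the first inequality. Also $\mathcal E(c-t\mathbf 1)\subset\mathcal E(c)+(t/c_1)e$, and the Neyman–Pearson lemma gives the second. ∎

Since $R$ is monotone, it follows that
$$|F(r\mid c)-F(r\mid c')|\le\|c-c'\|/c_1.\tag{5.2}$$
It also follows that, for deterministic intervals $\mathcal I_n$, vectors $c=c(n)$ and fixed real $t$,
$$P\{R(W+c)\in\mathcal I_n\}\to1\quad\Longrightarrow\quad P\{R(W+c+t\mathbf 1)\in\mathcal I_n\}\to1.\tag{5.3}$$

In the next two lemmas, $\mu$ is any normal law on $\mathbb R^d$ with coordinate variances at most one. For $\varepsilon>0$, put
$$C^\circ=\{x:x+[-\varepsilon,\varepsilon]^d\subset C\},\qquad \psi_\varepsilon(u)=u^{-1}\Phi\{\Phi^{-1}(u)-\varepsilon\}.$$
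The function $\psi_\varepsilon$ is increasing, by log-concavity of $\Phi$. It is less than one on $(0,1)$ and tends to zero at zero.

**Lemma 5.2.** *If the sets $C_i$ are disjoint and $\mu(C_i)\le u$ for all $i$, then $\sum_i\mu(C_i^\circ)\le\psi_\varepsilon(u)$.*

*Proof.* The law $\mu$ is the image of a standard normal law under a map that is 1-Lipschitz from the Euclidean norm to the maximum norm. Isoperimetry gives $\mu(C_i^\circ)\le\Phi[\Phi^{-1}\{\mu(C_i)\}-\varepsilon]\le\psi_\varepsilon(u)\mu(C_i)$. Now sum over $i$. ∎

The following lemma is the key to uniformity in the rank. Put $\chi(x)=\{k:x_k\ge0\}$ and $D(x)=\#\{k:|x_k|\le\varepsilon\}$.

**Lemma 5.3.** *For $\varepsilon,\eta>0$ there is an integer $M$, depending only on $\varepsilon$ and $\eta$, with the following property. For every $d$ and $\mu$ there are sets $A_1,\dots,A_M\subset\{1,\dots,d\}$ such that*
$$\mu\Big\{x:\min_i|\chi(x)\triangle A_i|\le MD(x)\Big\}\ge1-\eta.$$

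*Proof.* Choose $\kappa\in(0,\frac18)$ with $\psi_\varepsilon(8\kappa)\le\eta/4$, and $M_0\ge4$ with $e^{-M_0/8}\le\kappa$. Call $x$ *isolated* if
$$\mu\{y:|\chi(x)\triangle\chi(y)|\le M_0D(x)\}\le\kappa.$$

Draw indices $k_1,k_2,\dots$ independently and uniformly from $\{1,\dots,d\}$. Let $C_t(x)$ be the set of $y$ for which $\chi(y)$ agrees with $\chi(x)$ at $k_1,\dots,k_t$. Let $\tau(x)$ be the least $t$ with $\mu\{C_t(x)\}\le8\kappa$. Any two of the sets $C_{\tau(x)}(x)$, for $\tau(x)<\infty$, are equal or disjoint.

Call $x$ *deep* if $\tau(x)<\infty$ and $|x_{k_i}|>\varepsilon$ for all $i\le\tau(x)$. A deep point lies in $C_{\tau(x)}(x)^\circ$. By Lemma 5.2, the deep points have measure at most $\eta/4$, whatever the indices.

Fix an isolated $x$. If $D=D(x)\ge1$, then $M_0D<d$, so $t=\lfloor d/(4D)\rfloor\ge d/(8D)$. Hence
$$E\mu\{C_t(x)\}=\int\{1-|\chi(x)\triangle\chi(y)|/d\}^t\,\mu(dy)\le\kappa+e^{-M_0/8}\le2\kappa.$$
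If $D=0$, the bound $2\kappa$ holds for sufficiently large $t$. In either case $P\{\tau(x)>t\}\le\frac14$, by Markov's inequality. The probability that $|x_{k_i}|\le\varepsilon$ for some $i\le t$ is at most $tD/d\le\frac14$. So $x$ is deep with probability at least $\frac12$. By Fubini's theorem, the isolated points have measure at most $\eta/2$.

Finally, choose $M\ge M_0$ with $(1-\kappa)^M\le\eta/2$. Take $A_i=\chi(y_i)$ for independent draws $y_i$ from $\mu$. A point that is not isolated violates the required inequality with probability at most $\eta/2$. Some realization of the $y_i$ therefore works. ∎

### 5.2. Approximation of maxima

Let $\nu$ be a finite measure on $\mathbb R^d$ with $\int\xi\,d\nu=0$ and finite $\Gamma=\int\xi\xi^T d\nu$. Let $S_t$ be the compound Poisson process with jump measure $\nu$. Put $S=S_1$, and let $G\sim N(0,\Gamma)$. We say that $\nu$ *has scale* $h$ if
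$$\int\alpha e^{2\alpha}\xi\xi^T\,\nu(d\xi)\preceq c_0\Gamma,\qquad \alpha=2\|\xi\|/h,\tag{5.4}$$
where $c_0$ is a small absolute constant fixed in the next proof.

**Lemma 5.4.** *If $\nu$ has scale $h$, then for every $b\in\mathbb R^d$,*
$$\big|E\max_k(S_k+b_k)-E\max_k(G_k+b_k)\big|\le2h\log d.$$

This is a version, for expected maxima, of the sharp comparison of He and Cheng (2026). Their proof also rests on log-concavity of smoothed weights and on a correction of entropy type. We give a proof because bootstrap weights produce unbounded jumps. It uses doubling of variables, as in Crandall, Ishii and Lions (1992).

*Proof.* Put
$$\Lambda(x)=h\log\sum_ke^{x_k/h},\qquad U(y,t)=E\Lambda(y+t^{1/2}G),\qquad V(x,t)=E\Lambda(x+S_t).$$
Then $\partial_tU=\frac12\int\partial_\xi^2U\,d\nu$ and $\partial_tV=\int\{V(x+\xi,t)-V(x,t)\}\,d\nu$. Since $\log u\le u-1$,
$$\Lambda(x+hv)-\Lambda(x)\le h\sum_k\partial_k\Lambda(x)(e^{v_k}-1).\tag{5.5}$$
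Taking expectations gives the same inequality for $U(\cdot,t)$.

*Local estimates.* Fix $y$ and $t$, and suppress $t$. Put
$$Q=\nabla U,\qquad \pi=Q(y),\qquad w_k=\partial_\xi\log Q_k(y),\qquad J=\sum_k\pi_kw_k^2.$$
The vector $Q$ is a probability vector, $\sum_k\pi_kw_k=0$, and $|w_k|\le\alpha$. Also, $J$ is a nonnegative quadratic form in $\xi$.

Each $\partial_k\Lambda$ is log-concave. Marginals of log-concave functions are log-concave (Prékopa, 1973), so each $Q_k$ is log-concave. Thus $Q_k(y+u\xi)\le\pi_ke^{uw_k}$. The numbers $Q_k(y+u\xi)-\pi_k(1+uw_k)$ sum to zero, and therefore, for $0\le u\le1$,
$$\sum_k|Q_k(y+u\xi)-\pi_k(1+uw_k)|\le2\sum_k\pi_k(e^{uw_k}-1-uw_k)\le e^\alpha J.\tag{5.6}$$

Write $\mathcal O$ for any term bounded in absolute value by an absolute constant times $h\alpha e^{2\alpha}J$. Integrating along the segment and using (5.6),
$$U(y+\xi)-U(y)=\langle\pi,\xi\rangle+\tfrac12\partial_\xi^2U(y)+\mathcal O.$$
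By (5.5) for $U$, and (5.6),
$$\begin{aligned}
&U(y+\xi-hw/2)-U(y+\xi)+h\sum_k\pi_k(e^{w_k/2}-1)\\
&\qquad\le h\sum_k\pi_k\{(1+w_k)(e^{-w_k/2}-1)+e^{w_k/2}-1\}+\mathcal O=-\tfrac14hJ+\mathcal O.
\end{aligned}$$
By convexity of $U$, and (5.6),
$$\begin{aligned}
&U(y+\xi+hw)-U(y+\xi)-h\sum_k\pi_k(e^{w_k}-1)\\
&\qquad\ge h\sum_k\pi_k\{(1+w_k)w_k-e^{w_k}+1\}+\mathcal O=\tfrac12hJ+\mathcal O.
\end{aligned}$$
Condition (5.4) gives $\int\alpha e^{2\alpha}J\,d\nu\le c_0\int J\,d\nu$. For $c_0$ small enough, we conclude that
$$\int\Big\{U(y+\xi-hw/2)-U(y)+h\sum_k\pi_k(e^{w_k/2}-1)\Big\}d\nu\le\partial_tU,\tag{5.7}$$
$$\int\Big\{U(y+\xi+hw)-U(y)-h\sum_k\pi_k(e^{w_k}-1)\Big\}d\nu\ge\partial_tU.\tag{5.8}$$

*Comparison.* We claim that $H(x,y,t)=V(x,t)-U(y,t)-\Lambda(x-y)$ is nonpositive for $0\le t\le1$. Since $\Lambda(x)-\Lambda(y)\le\Lambda(x-y)$ and $\Lambda$ is Lipschitz, $H$ is bounded above and is nonpositive at $t=0$.

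Suppose $H$ is positive somewhere. Then, for some $\eta>0$ and all small $\zeta>0$, the function
$$H-\eta t-\zeta(1+\|x\|_2^2+\|y\|_2^2)^{1/2}$$
attains a positive maximum at a point with $t>0$. At that point,
$$\partial_tV-\partial_tU\ge\eta,\qquad \nabla\Lambda(x-y)=\pi+O(\zeta).$$
Compare the maximum with the value at $(x+\xi,y+\xi-hw/2,t)$. Applying (5.5), integrating over $\nu$ and using (5.7), we obtain $\partial_tV\le\partial_tU+O(\zeta)$. The constant here depends only on $d$, $h$ and $\nu$, and is finite by (5.4). Letting $\zeta\to0$ gives a contradiction.

The same argument applies to $U(y,t)-V(x,t)-\Lambda(y-x)$, with the comparison point $(x+\xi,y+\xi+hw,t)$ and (5.8). Hence $|V(b,1)-U(b,1)|\le\Lambda(0)=h\log d$. Finally, $0\le\Lambda(x)-\max_kx_k\le h\log d$. ∎

In the next two results, all objects may depend on $n$ unless called fixed. We assume that
$$\nu\text{ has scale }h,\qquad h\log(2d)\to0,\qquad \max_k\Gamma_{kk}=O(1).\tag{5.9}$$

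**Lemma 5.5.** *Assume (5.9) and fix $q$. Let each of $f_1,\dots,f_q$ be a maximum of at most $(2d)^q$ affine functions whose linear parts have $\ell_1$-norm at most $q$. If $H$ is bounded and Lipschitz, uniformly in $n$, then $EH\{f(S)\}-EH\{f(G)\}\to0$.*

*Proof.* Translating $H$, we may assume $Ef_i(G)=0$. The variances of the $f_i(G)$ are bounded, by Gaussian concentration. Pass to a subsequence along which $f(G)$ converges in distribution to a vector $\zeta$.

The image of $\nu$ under a matrix whose rows have $\ell_1$-norm at most $q$ has scale $qh$. So Lemma 5.4 and uniform integrability give
$$E\max_i\{f_i(S)-z_i\}_+\to E\max_i(\zeta_i-z_i)_+\qquad(z\in\mathbb R^q).$$
Both sides are convex in $z$. Their right derivatives in the direction $\mathbf 1$ are $P\{f(S)\le z\}-1$ and $P(\zeta\le z)-1$. These derivatives converge whenever $P\{\max_i(\zeta_i-z_i)=0\}=0$. Hence $f(S)$ also converges in distribution to $\zeta$. Weak convergence is uniform over uniformly bounded and uniformly Lipschitz functions. ∎

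### 5.3. Approximation of arbitrary order statistics

**Proposition 5.6.** *Assume (5.9), and fix $\ell$ and $\varepsilon>0$. Let each of $T_1,\dots,T_\ell$ be an order statistic of a subset of the coordinates, or its negative. Then, for any vectors $b$,*
$$P\Big\{\min_aT_a(G+b)>6\varepsilon\Big\}\le P\Big\{\min_aT_a(S+b)\ge\varepsilon\Big\}+o(1).$$

*Proof.* Replacing $x$ by $(x,-x)$ removes the negatives. Rescale so that $\Gamma_{kk}\le1$, and subtract $5\varepsilon$ from every coordinate. The two thresholds become $\varepsilon$ and $-4\varepsilon$.

Fix $\eta>0$. Consider one statistic $T$, the $r$th largest of its coordinates, and ignore the other coordinates. Let $\mu$ be the law of $G+b$.

*Step 1: reference sets.* Take $M$ and $A_1,\dots,A_M$ from Lemma 5.3, and put $\gamma=1/(M+1)$. For $A$ in this list, define
$$u_A(x,t)=\#\{k\notin A:x_k\ge t\},\qquad v_A(x,t)=\#\{k\in A:x_k<t\}.$$
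Then $T(x)\ge t$ if and only if $|A|+u_A(x,t)-v_A(x,t)\ge r$. Call $(A,u,v)$ *admissible* if
$$|A|+(1-\gamma)u-(1+\gamma)v\ge r.$$
Increasing $u$ or decreasing $v$ preserves admissibility.

Suppose that $T(x)>\varepsilon$ and $|\chi(x)\triangle A|\le MD(x)$. At $t=-\varepsilon$ we then have
$$|A|+u_A-v_A\ge r+D(x),\qquad u_A+v_A\le(M+1)D(x).$$
Thus $(A,u_A(x,-\varepsilon),v_A(x,-\varepsilon))$ is admissible.

*Step 2: a bounded list of triples.* Choose an integer $L\ge2$ with $2M\psi_\varepsilon(1/L)\le\eta$. Form a grid from the $i/L$-quantiles, $1\le i<L$, of $u_A(\cdot,-2\varepsilon)$ under $\mu$. Its complement consists of open intervals, whose preimages $C_i$ under $u_A(\cdot,-2\varepsilon)$ have measure at most $1/L$.

If the interval $[u_A(x,-\varepsilon),u_A(x,-3\varepsilon)]$ contains no grid point, then $x$ lies in some $C_i^\circ$. By Lemma 5.2, this has probability at most $\psi_\varepsilon(1/L)$. The same argument provides a grid for the interval $[v_A(x,-3\varepsilon),v_A(x,-\varepsilon)]$.

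We therefore have a deterministic list of at most $ML^2$ admissible triples with the following property. Outside a set of $\mu$-measure at most $2\eta$, if $T(x)>\varepsilon$ then some listed triple satisfies
$$u_A(x,-3\varepsilon)\ge u,\qquad v_A(x,-3\varepsilon)\le v.\tag{5.10}$$

*Step 3: sampling the coordinates.* Choose an integer $q\ge16ML^2/(\gamma^2\eta)$. To each listed triple attach two tests of $(x,t)$, using randomness independent of $S$ and $G$.

- If $u\le q$, test whether $u_A(x,t)\ge u$. Otherwise, retain each $k\notin A$ independently with probability $q/u$, and test whether at least $(1-\gamma/2)q$ retained coordinates are at least $t$.
- If $v\le q$, test whether $v_A(x,t)\le v$. Otherwise, retain each $k\in A$ independently with probability $q/v$, and test whether at most $(1+\gamma/2)q$ retained coordinates are less than $t$.

Fix $(x,t)$. Say that the first test errs if it fails when $u_A\ge u$, or passes when $u_A<(1-\gamma)u$. Say that the second errs if it fails when $v_A\le v$, or passes when $v_A>(1+\gamma)v$. By Chebyshev's inequality, each test errs with probability at most $8/(\gamma^2q)$. With probability at least $1-\eta$, no test errs.

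Each test has the form $O(x)\ge t$. Here $O$ is either constantly $\pm\infty$, or the $i$th largest or $i$th smallest of a subset of the coordinates, with $i\le2q+1$. Let $\tilde T$ be the maximum, over listed triples, of the smaller of the two functions $O$. Admissibility and (5.10) give, respectively,
$$P\{\tilde T(x)\ge-4\varepsilon>T(x)\}\le\eta\quad\text{for every }x,\tag{5.11}$$
$$P\{T(G+b)>\varepsilon,\ \tilde T(G+b)<-3\varepsilon\}\le3\eta.\tag{5.12}$$

*Step 4: comparison.* The $i$th largest coordinate is the sum of the $i$ largest minus the sum of the $i-1$ largest. Each of these sums is a maximum of at most $d^i$ linear forms of $\ell_1$-norm at most $i$. The $i$th smallest is handled by changing signs.

Construct $\tilde T_a$ for each $a$. Conditionally on the retained sets, Lemma 5.5 applies to any fixed bounded Lipschitz function of $\min_a\tilde T_a$. Its conclusion is uniform over those sets, since it holds for every sequence of choices. Use a function that rises from zero at $-4\varepsilon$ to one at $-3\varepsilon$. With (5.12) and (5.11), this gives
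$$\begin{aligned}
P\{\min_aT_a(G+b)>\varepsilon\}&\le P\{\min_a\tilde T_a(G+b)\ge-3\varepsilon\}+3\ell\eta\\
&\le P\{\min_a\tilde T_a(S+b)\ge-4\varepsilon\}+3\ell\eta+o(1)\\
&\le P\{\min_aT_a(S+b)\ge-4\varepsilon\}+4\ell\eta+o(1).
\end{aligned}$$
Since $\eta$ is arbitrary, the result follows. ∎

### 5.4. Proof of Theorem 3.1

Write $\tilde F(r)=F\{r\mid\rho(\omega+Z)\}$.

Under (A), we have $\hat\omega=\omega+Z+o_p(1)$ and $\rho\hat\omega^*=W^*+\rho(\omega+Z)+o_p(1)$ in maximum norm. Parts (i) and (ii) follow from monotonicity of $R$ and (5.2), conditioning on $(\mathcal X,Z)$ for part (ii).

In Steps 1–3 we prove parts (i) and (ii) under (B).

*Step 1: Poissonization.* Fix $\ell$, and take $\ell$ resamples that are independent given $\mathcal X$. If $X_i$ appears $M_i^a$ times in resample $a$, then
$$\rho\hat\omega^{*a}=\rho\omega+m^{-1/2}\sum_{i\le n}M_i^aY_i.$$
First replace each resample size by an independent Poisson$(m)$ variable. The $M_i^a$ become independent Poisson$(\rho^2)$ variables. Then replace the upper limit $n$ of the sum by an independent Poisson$(n)$ variable, extending the sequence of summands as needed.

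For each $a$, each replacement changes the sum by a vector $m^{-1/2}\sum_i\delta_iY_i$. The weights $\delta_i$ are independent of the $Y_i$, and satisfy
$$E\sum_i(e^{|\delta_i|}-1)=O(m^{1/2}).$$
For the first replacement, $|\delta_i|$ is binomial$(\Delta,1/n)$ given the absolute change $\Delta$ in size. The expectation is then at most $E(2\Delta e^{2\Delta/n})=O(m^{1/2})$. For the second replacement it is $O(n^{1/2}\rho^2)=O(m^{1/2})$.

For $|t|\le1/B$, expanding the exponential gives $\log E(e^{t\delta_iY_{ik}}\mid\delta)\le c_2^2t^2(e^{|\delta_i|}-1)$. Taking $t=\pm\eta/B$, where $0<\eta\le1$, we obtain
$$E\Big\|m^{-1/2}\sum_i\delta_iY_i\Big\|\le\frac{B\log(2p)}{\eta m^{1/2}}+C\eta.$$
By (2.2), both changes are $o_p(1)$.

The stacked sums now form a compound Poisson vector $S$. Its jump measure $\nu$ is $n$ times the law of $m^{-1/2}(M_1^aY_1)_{a\le\ell}$, and its covariance is
$$\Gamma=(I_\ell+\rho^2\mathbf 1\mathbf 1^T)\otimes\operatorname{cov}(W).$$
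So $G$ has the law of $(W^a+\rho Z)_{a\le\ell}$, where $W^1,\dots,W^\ell,Z$ are independent copies of $W$.

Take $h=C_0Bm^{-1/2}$ with $C_0\ge4$. Put $N=\sum_aM_1^a$, a Poisson$(\ell\rho^2)$ variable. Since $\alpha\le2N/C_0$, the left side of (5.4) is at most
$$2C_0^{-1}\rho^{-2}E(N^3e^N)\,I_\ell\otimes\operatorname{cov}(W).$$
The quantity $\rho^{-2}E(N^3e^N)$ is bounded in terms of $\ell$. Thus (5.9) holds for a sufficiently large constant $C_0$.

*Step 2: moments.* For $1\le r<p$, we have $R(x)\le r$ exactly when the $r$th largest coordinate of $x$ is negative. Choose any sequences $r_1,\dots,r_\ell$ in this range, and consider the $r_a$th largest coordinate in block $a$. By (5.2), its Gaussian version lies in $[-6\varepsilon,6\varepsilon]$ with probability $O(\varepsilon)$.

Apply Proposition 5.6 and Step 1 to each of the $2^\ell$ sign patterns of these statistics, and let $\varepsilon\to0$. The probability of each strict sign pattern is at least its Gaussian probability minus $o(1)$. The patterns are disjoint and their Gaussian probabilities sum to one, so every difference tends to zero. In particular,
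$$E\prod_{a\le\ell}\hat F(r_a)-E\prod_{a\le\ell}\tilde F(r_a)\to0.\tag{5.13}$$

The same argument applied to $\hat\omega=\omega+n^{-1/2}\sum_iY_i$ proves part (i). In that case $\ell=1$, the weights equal one, $h=C_0Bn^{-1/2}$, and only the second replacement is needed.

*Step 3: uniformity in $r$.* Represent $Z$ and $(W^1+\rho Z)/(1+\rho^2)^{1/2}$ by standard normal vectors $g$ and $g'$, as in Section 5.1. These have cross-covariance $\lambda I$. Hence
$$E\tilde F(r)=F(r\mid\lambda\omega),\qquad \operatorname{var}\tilde F(r)\le\lambda^2/4.\tag{5.14}$$
The variance bound holds because conditioning on $g$ multiplies the Hermite terms of degree $i$ of a function of $g'$ by $\lambda^i$.

Nelson's (1973) hypercontractive inequality states that $\|E\{f(g')\mid g\}\|_{L^2}\le\|f(g')\|_{L^{1+\lambda^2}}$. Since $\lambda^2\le\frac12$, every event $\mathcal E$ determined by $g'$ satisfies
$$E\{P(\mathcal E\mid g)^2\}\le P(\mathcal E)^{4/3}.$$

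Fix an integer $L\ge2$. Let $\mathcal R$ consist of the $i/L$-quantiles of $F(\cdot\mid\lambda\omega)$, for $1\le i<L$, together with the integers immediately preceding them. Let $\Delta_i$ be the masses that $\tilde F$ gives to the open intervals complementary to the quantiles. Then $E\Delta_i\le1/L$, so $E\max_i\Delta_i^2\le L^{-1/3}$. By monotonicity,
$$\sup_r|\hat F(r)-\tilde F(r)|\le\max_{r\in\mathcal R}|\hat F(r)-\tilde F(r)|+\max_i\Delta_i.\tag{5.15}$$

The vectors $(\hat F(r))_{r\in\mathcal R}$ and $(\tilde F(r))_{r\in\mathcal R}$ lie in a cube of bounded dimension. By (5.13), the differences of all their mixed moments tend to zero. Hence the Prokhorov distance between their laws tends to zero. By Strassen's (1965) theorem, they can be coupled so that their difference tends to zero in probability. Extend this coupling to $\mathcal X$ and $Z$ by conditional distributions. Letting $L\to\infty$ sufficiently slowly in (5.15) proves part (ii).

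*Step 4: part (iii).* Assume either (A) or (B). If $m/n\to0$, then (5.14) shows that $\tilde F(r)-F(r\mid\lambda\omega)\to0$ in probability, uniformly on $\mathcal R$, for fixed $L$. By monotonicity, the supremum of the absolute difference over all $r$ is at most $1/L+o_p(1)$. Combine this with part (ii). ∎

### 5.5. Proof of Theorem 3.2

Let the errors $X_{ik}-\theta_k$ be independent, equal to $\frac12$ with probability $\frac45$ and to $-2$ otherwise. They have mean zero and variance one. Their cumulant generating function $\kappa$ has $\kappa'''(0)<0$, and $\kappa''$ decreases on $[0,\infty)$. Thus, for some $c_3>0$,
$$\kappa(t)\le t^2/2-c_3\min(t,1)^3\qquad(t\ge0).$$

Pass to a subsequence along which $\log p\ge cm^{1/2}$. Take $p_0=\lfloor\exp(cm^{1/2})/2\rfloor$ competitors with $\lambda\omega_k=-(2L)^{1/2}$, where $L=\log p_0$. Place the other parameters so low that they affect neither the actual nor the Gaussian ranks, with probability tending to one. The maximum of $p_0$ independent standard normal variables is $(2L)^{1/2}+o_p(1)$. Hence $F(1\mid\lambda\omega)\to\frac12$.

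Put $V_k=m^{1/2}(\hat\theta_k^*-\theta_k)$. Let $M_i$ be the resampling weights, and put $v^2=m^{-1}\sum_iM_i^2\ge1$. Counting pairs of equal draws shows that $v^2=1+\rho^2+O_p(m^{-1/2})$. By the Cauchy–Schwarz inequality, at least $m/v^2$ weights are nonzero. Consequently, for $0\le t\le m^{1/2}$,
$$\log E(e^{tV_k}\mid M_1,\dots,M_n)\le t^2v^2/2-c_3t^3/(v^2m^{1/2}).$$

Take $t=(2L)^{1/2}/v$. Given the weights, the probability that one of the $p_0$ competitors has $V_k>v(2L)^{1/2}-\eta$ is at most
$$\exp\big[t\{\eta-2c_3L/(v^4m^{1/2})\}\big].$$
For a small fixed $\eta>0$, this tends to zero in probability. Also $v(2L)^{1/2}=-\rho\omega_k+o_p(1)$, and $V_j/(1+\rho^2)^{1/2}$ is asymptotically standard normal. Therefore
$$\liminf P(\hat r_j^*=1)\ge\Phi(2^{-1/2}\eta)>\tfrac12.$$
By the identity in (5.14), this contradicts both (ii) and (iii).

For part (i), repeat the calculation with $m=n$, all weights equal to one, and $\omega_k=-(2L)^{1/2}$. Then $v=1$, and $V_j=n^{1/2}(\hat\theta_j-\theta_j)$ is asymptotically standard normal. ∎

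### 5.6. Proof of Theorem 3.3

(i) Under (3.1), both $R(W+\omega)$ and $R(W+\lambda\omega)$ equal $r_j$ with probability tending to one. Consistency follows from Theorem 3.1 and (5.14).

Conversely, consistency implies that $\sup_r|\tilde F(r)-F(r\mid\omega)|\to0$ in probability. Suppose that $F(r\mid\omega)$ stays away from zero and one along a subsequence, for some $r=r(n)$. Then
$$\Psi\{r\mid\rho(\omega+Z)\}-\Psi(r\mid\omega)\to0\quad\text{in probability}.\tag{5.16}$$
Write $Z_k=\langle\beta_k,g\rangle$. By (5.1), replacing $g$ by $g-te$, for $t>0$, increases the left side by at least $\rho c_1t/c_2$. Condition on the part of $g$ orthogonal to $e$. The left side then lies in $[-\varepsilon,\varepsilon]$ with probability at most $c_2\varepsilon/(\rho c_1)$, contradicting (5.16).

So $R(W+\omega)$ equals a deterministic integer with probability tending to one. By consistency and (5.14), $R(W+\lambda\omega)$ does too. By (5.3), the probability that $W+\lambda\omega$ has a coordinate in $[-c_2,c_2]$ tends to zero.

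Apply Lemma 5.2, with $\varepsilon=1$, to the orthants and the law of $(W+\lambda\omega)/c_2$. It follows that one orthant has probability tending to one. Considering the marginals shows that, for large $n$, this orthant contains $\omega$ in its interior. By symmetry, both $\lambda\omega+W$ and $\lambda\omega-W$ lie in it with probability tending to one. This is (3.1).

(ii) Criterion (3.2) is immediate from Theorem 3.1. Now consider the independent case. All sums and index sets below exclude $j$.

*Sufficiency of (3.3).* Put $H=1+|K|$. Conditioning on $N_j$ and using (3.3), we see that the number of $k\notin K$ with $|W_k|\ge\lambda|\omega_k|$ is $o_p(H)$. The number of $k\in K$ with $|W_k|\le\varepsilon_n$ is also $o_p(H)$. Thus both $R(W+\omega)$ and $R(W+\lambda\omega)$ equal $R_0+o_p(H)$, where
$$R_0=1+\#\{k\notin K:\omega_k>0\}+\#\{k\in K:W_k\ge0\}.$$

Along subsequences with $H$ bounded, the integer errors vanish with probability tending to one. Along subsequences with $H\to\infty$, Chebyshev's inequality shows that, up to a deterministic shift,
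$$R_0/H=H^{-1}\sum_{k\in K}\Phi(-\sigma_jN_j/\sigma_k)+o_p(1).$$
The slope of this monotone function of $N_j$ is bounded away from zero on compact sets. So $R_0$ gives vanishing mass to every interval of length $o(H)$. In both cases (3.2) follows.

*Necessity of (3.3).* Assume (3.2). Define
$$I=\{k:|\omega_k|\le\lambda^{-1/2}\},\qquad H=1+|I|+\sum_{k\notin I}\Phi(-\lambda|\omega_k|/\sigma_k),$$
and put
$$r_0=1+\#\{k\notin I:\omega_k>0\},\qquad A_u=\#\{k\in I:W_k+u\omega_k\ge0\}\quad(u=0,1).$$
Uniformly in $k\notin I$, we have $\Phi(-|\omega_k|/c_2)=o\{\Phi(-\lambda|\omega_k|/\sigma_k)\}$. Hence
$$R(W+\omega)=r_0+A_1+o_p(H).\tag{5.17}$$

With probability tending to one, this rank lies in a deterministic interval of length $|I|+o(H)$. By (3.2) and (5.3), both $R(W+\lambda\omega\pm t\mathbf 1)$ lie in the same interval, for each fixed $t$. Therefore
$$\#\{k\notin I:|W_k+\lambda\omega_k|<t\}\le\#\{k\in I:|W_k+\lambda\omega_k|\ge t\}+o_p(H).$$
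The left side increases with $t$. The count on the right has mean at most $2H\Phi\{-(t-1)/c_2\}$, and $t$ can be arbitrarily large. So the left side is $o_p(H)$ for every fixed $t$.

Restricting to the independent event $|N_j|\le1$, we deduce that
$$\#\{k\notin I:|\sigma_kN_k+\lambda\omega_k|<t\sigma_k\}=o_p(H)$$
for every fixed $t$. This count is a sum of independent indicators, and $H\ge1$. By the Paley–Zygmund inequality, its mean is $o(H)$. For $t\ge1$, the $k$th indicator has mean at least $\frac12\Phi(t-\lambda|\omega_k|/\sigma_k)$. Thus
$$\sum_{k\notin I}\Phi(t-\lambda|\omega_k|/\sigma_k)=o(H)\quad\text{for every }t,\qquad H\sim1+|I|.\tag{5.18}$$

As in the sufficiency argument, it follows that $R(W+\lambda\omega)=r_0+A_0+o_p(H)$. The variables $A_0/H$ and $A_1/H$ are bounded. So (3.2) and (5.17) give $\operatorname{var}A_0-\operatorname{var}A_1=o(H^2)$.

Let $\phi_u$ be the standard bivariate normal density with correlation $u$. Put $x_k=\omega_k/s_k$ and $\varrho_{kl}=\operatorname{corr}(W_k,W_l)$. Plackett's (1954) identity gives
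$$\operatorname{var}A_0-\operatorname{var}A_1=\sum_{k,l\in I}\int_0^{\varrho_{kl}}\{\phi_u(0,0)-\phi_u(x_k,x_l)\}\,du.$$
The $\varrho_{kl}$ are bounded below by a positive constant, and $\phi_u(x,y)\le e^{-x^2/2}\phi_u(0,0)$. So the right side is at least a positive constant times $|I|\sum_{k\in I}\min(1,\omega_k^2)$.

It follows that $\sum_{k\in I}\min(1,\omega_k^2)=o(H)$. If $\varepsilon_n\to0$ sufficiently slowly, then $K\subset I$ and $|I\setminus K|=o(H)$. Together with (5.18), this proves (3.3). ∎

### 5.7. Proof of Theorem 4.1

Put $t=2^{1/2}z$. The proof of Theorem 3.1(i) applies to every deterministic shift of $\hat\omega$. With (5.2), it shows that the distribution functions of $\hat r_j^\pm$ are uniformly within $o(1)$ of $F(\cdot\mid\omega\pm ts)$.

Let $Q(x)=\min\{r:F(r\mid\omega)\ge\Phi(x)\}$, and let $N,N'$ be independent standard normal variables. Then $Q(N')$ has distribution function $F(\cdot\mid\omega)$. By (5.1),
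$$F(r\mid\omega+ts)\le\Phi\{\Psi(r\mid\omega)-t\}=P\{Q(N+t)\le r\}.$$
Since $\hat r_j'$ is independent of $\hat r_j^+$, and $Q$ is nondecreasing,
$$P(\hat r_j'>\hat r_j^+)\le P\{Q(N')>Q(N+t)\}+o(1)\le P(N'>N+t)+o(1)=\Phi(-z)+o(1).$$
The lower endpoint is treated in the same way, using $F(r\mid\omega-ts)\ge P\{Q(N-t)\le r\}$.

For equality, let only population $j$ be observed with error, so that $\hat\omega=\omega+N\mathbf 1$ and $\hat s=s=\mathbf 1$. Let the $\omega_k$ become dense in $\mathbb R$. Then $\hat r_j'>\hat r_j^+$ exactly when some $-\omega_k$ satisfies $N+t<-\omega_k\le N'$. The probability of this event tends to $\Phi(-z)$, and the lower endpoint is symmetric. ∎
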